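\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\T{\mathbf{T}}
\def\G{\mathbf{G}}
\def\Nm{\mathbf{N}}
\def\Qbar{\overline{\Q}}
\def\OL{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\p{\mathfrak{p}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\Gal{\mathrm{Gal}}
\def\Frob{\mathrm{Frob}}
\def\rhobar{\overline{\rho}}
\def\rbar{\overline{r}}
\def\rt{\widetilde{r}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\def\Remark{\medskip\noindent\textbf{Remark.}\ }

\begin{document}

\title{Even Galois Representations and the Reciprocity Law}
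\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Calegari's theorem that an ordinary two-dimensional Galois
representation of a totally real field, with distinct Hodge--Tate weights
and large residual image, is odd. Earlier proofs combine potential
automorphy with a second deep theorem, which supplies the sign. We replace
the second theorem by a direct argument using auxiliary primes, one at a
time, and the reciprocity law of class field theory. Over $\Q$, we also
remove the need for the Dwork family.
\end{abstract}
\maketitle

\section{Introduction}

The Galois representations attached to Hilbert modular forms are odd. The
circle of conjectures of Fontaine and Mazur~\cite{FM} thus makes a
prediction in which modular forms do not appear: an irreducible geometric
two-dimensional representation of the Galois group of a totally real field,
with distinct Hodge--Tate weights, is not even at any real place.
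Calegari~\cite{Cal} proved this for ordinary representations with large
residual image. The purpose of this note is to prove his theorem with fewer
tools.

Let $L/\Q_p$ be a finite extension with ring of integers $\OL$. We write
$D_v \supset I_v$ for decomposition and inertia groups at $v$, and give the
cyclotomic character Hodge--Tate weight $1$. As in~\cite{BLGHT,Ger}, a
representation of $D_v$, for $v|p$, is \emph{ordinary with distinct
Hodge--Tate weights} if it is conjugate to an upper triangular
representation whose diagonal characters are de Rham, with weights which,
for each embedding, strictly decrease down the diagonal.

\begin{theorem}[Calegari] \label{theorem:main}
Let $E$ be a totally real field, let $p > 7$, and let
$\rho: G_E \rightarrow \GL_2(\OL)$ be a continuous representation which
ramifies at only finitely many places. Assume that
\begin{enumerate}
\item for every $v|p$, the representation $\rho|D_v$ is ordinary with
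distinct Hodge--Tate weights;
\item the image of $\rhobar$ contains $\SL_2(\F_p)$.
\end{enumerate}
Then $\det \rho(c) = -1$ for every complex conjugation $c \in G_E$.
\end{theorem}

This is Theorem~1.2 of~\cite{Cal} without the hypothesis
$[E(\zeta_p)^+:E] > 2$, which is not needed for the automorphy theorems
of~\cite{BLGGT}.

The proofs in~\cite{Cal} have two steps. The first shows that
$r = \ad^0 \rho$ is potentially automorphic; this step does not distinguish
even $\rho$ from odd $\rho$. The second obtains the sign from a further
theorem. One choice is the descent of self-dual cusp forms from $\GL(3)$ to
$\GL(2)$~\cite{Ram}, followed by the oddness of the representations attached
to Hilbert modular forms. The other is Taylor's theorem on the image of
complex conjugation~\cite{Tay}, which is proved using unitary Shimura
varieties and was extended in~\cite{Tai,CLH}. The sequel~\cite{Cal2} also
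relies on Taylor's theorem.

We keep the first step and do the second by hand. Beyond the first step, the
only facts about automorphic forms that we use are the basic properties of
forms on a definite unitary group, from which the proof of the first step
already starts. The argument takes longer to write than a citation
of~\cite{Ram} or~\cite{Tay}, but it removes those theorems from the proof and
puts no other automorphic theorem in their place. The first step can also be
simplified when $\rho$ is even at every real place, which is the only case to
exclude if $E = \Q$. There we need neither the Dwork family nor the theorem
of Moret-Bailly.

\medskip

Here is the idea. Each even place adds $2$ to the lower bound for
$\dim H^1(r(1))$ given by Tate's Euler characteristic formula. The surplus
produces a non-zero class $z$ which is locally orthogonal to all ordinary
deformations of fixed weight. On the other hand, an automorphic
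representation can always be deformed so as to ramify at a Taylor--Wiles
prime $q$, because automorphic forms are free over the diamond operators. For
suitable $q$, the pairing of this deformation with $z$ is non-zero at $q$ and
zero elsewhere. This contradicts the reciprocity law.

\medskip

The passage to $\ad^0 \rho$ is Calegari's idea. The auxiliary primes and the
freeness are due to Taylor and Wiles~\cite{TW,Wiles}. Bounding an adjoint
Selmer group by pairing it with ramified classes goes back to
Flach~\cite{Flach}, following Kolyvagin. What we prove is in effect a
vanishing theorem for such a Selmer group. Much more general ones were
obtained by patching by Allen~\cite{Allen} and Newton--Thorne~\cite{NT}. The
closest work to section~\ref{section:prime} is that of Khare and
Patrikis~\cite{KP}, who bound the adjoint Selmer groups of Hilbert modular
forms by extracting, from cotangent spaces of Hecke algebras, classes with
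prescribed ramification at Taylor--Wiles primes. Our contribution is to use
such classes to prove oddness, and to observe that for this purpose a short
construction and very rough local estimates are enough.

\medskip

Section~\ref{section:adjoint} states the results we quote.
Section~\ref{section:prime} constructs the deformations, and
section~\ref{section:even} proves Theorem~\ref{theorem:main}, apart from a
piece of linear algebra left to section~\ref{section:local}. The shortcut for
totally even $\rho$ is in section~\ref{section:complements}. The abbreviation
RACSDC means regular algebraic, conjugate self-dual, and cuspidal. We enlarge
$L$ when convenient, but never in a way that depends on an auxiliary prime.
For Galois cohomology we refer to~\cite[Chapters VII and VIII]{NSW}.

\section{The Adjoint Representation} \label{section:adjoint}

Let $\rho$ satisfy the hypotheses of Theorem~\ref{theorem:main}. The
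representation $r = \ad^0\rho$ acts on $\Lambda = \mathfrak{sl}_2(\OL)$ and
on $W = \Lambda \otimes L$, and preserves the perfect pairing
$(Y,Y') = \Tr(YY')$. Write $X^*$ for the adjoint of $X \in \End(\Lambda)$,
and define a $G_E$-equivariant map
$$\pr: \End(\Lambda) \rightarrow \Lambda, \qquad
(\pr X, Y) = \Tr(X \circ \ad Y).$$
Let $e$, $h = \diag(1,-1)$, $f$ be the standard basis of $\Lambda$. Since
$\ad Y$ is skew-adjoint, $\ad h = \diag(2,0,-2)$, and $(h,h) = 2$, we have
\begin{equation} \label{eq:pr}
\pr(X^*) = - \pr X, \qquad \pr \diag(a_1,a_2,a_3) = (a_1 - a_3) h.
\end{equation}
For $v|p$, the Borel subgroup containing $\rho(D_v)$ gives a $D_v$-stable flag
$\mathfrak{n}_v \subset \mathfrak{b}_v \subset W$. Its graded pieces are
$\chi_v, 1, \chi_v^{-1}$, where all the weights of $\chi_v$ are positive. So
$r$ is ordinary with distinct Hodge--Tate weights.

Call a complex conjugation $c$, or the corresponding place, \emph{even} if
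$\det\rho(c) = 1$. Then $\rho(c) = \pm 1$ and $r(c) = 1$. At the other real
places, $r(c)$ has eigenvalues $1,-1,-1$. \emph{We assume from now on that
there is an even place}, and look for a contradiction.

\subsection{Automorphy}
Fix $\iota: \Qbar_p \simeq \C$. If $F$ is an imaginary CM field and $\pi$ is a
RACSDC representation for $\GL(3)/F$, let $r_\pi$ be the associated $p$-adic
representation, Tate twisted so that $r_\pi^c \simeq r_\pi^\vee$. We call
$r_\pi$ and $\rbar_\pi$ \emph{ordinarily automorphic} if $\pi$ is
$\iota$-ordinary. The first step rests on the following theorem. (The sign
conditions in the references hold automatically in odd dimension.)

\begin{theorem} \label{theorem:quoted}
Let $p > 7$, and let $F$ be an imaginary CM field with $\zeta_p \notin F$. Let
$s: G_F \rightarrow \GL_3(\Qbar_p)$ be continuous, unramified almost
everywhere, and ordinary with distinct Hodge--Tate weights above $p$. Suppose
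that $s^c \simeq s^\vee$ and that $\overline{s}|G_{F(\zeta_p)}$ is irreducible.
\begin{enumerate}
\item \textup{\cite[Proposition~3.3.1]{BLGGT}} There is a finite CM extension
$F'/F$, linearly disjoint from any given finite Galois extension of $F$, such
that $\overline{s}|G_{F'}$ is ordinarily automorphic.
\item \textup{(Geraghty, Thorne; \cite[Theorem~2.4.1]{BLGGT})} If
$\overline{s}$ is ordinarily automorphic, then so is $s$.
\end{enumerate}
\end{theorem}

The group $\PSL_2(\F_p)$ contains $A_4$, and a faithful three-dimensional
representation of $A_4$ in characteristic $p$ is absolutely irreducible. This
subgroup is all that we shall retain of the residual image.

\begin{lemma} \label{lemma:setup}
After replacing $E$ by a finite totally real extension, there are a CM
quadratic extension $F/E$ and a finite set $S$ of finite places of $E$ with
the following properties.
\begin{enumerate}
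\item $r|G_F \simeq r_\pi$ for an $\iota$-ordinary RACSDC representation $\pi$.
\item $\rbar(G_{F(\mu_{p^\infty})})$ contains $A_4$.
\item $S$ contains the places above $p$ and at least one other place. Every
place of $S$ splits in $F$, and $F/E$, $\rho$ and $\pi$ are unramified at the
finite places outside $S$.
\item The number $d_+$ of even places of $E$ is greater than $3|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $F = EK$, where $K \not\subset E(\zeta_p)$ is imaginary quadratic.
Then $\zeta_p \notin F$, and $\rbar(G_{F(\zeta_p)})$ contains the perfect group
$\PSL_2(\F_p)$. Apply the first part of Theorem~\ref{theorem:quoted}, avoiding
the field cut out by $\rbar$ and $\mu_p$, and then the second part. Replacing
$F$ by $F'$, and $E$ by the maximal totally real subfield of $F'$, we
obtain~(1), and $\rbar(G_{F(\zeta_p)})$ contains $A_4$.

The group $A_4$ has no quotient of order $2$ or $p$. Hence (2) holds, and is
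preserved by quadratic extensions and by cyclic $p$-extensions. Totally real
extensions of these kinds also preserve (1), by base change
(\cite{AC}, \cite[Lemma~5.7]{Ger}). Let $S$ contain the places above $p$, one
other place, and the finite places where $F/E$, $\rho$ or $\pi$ ramifies; in an
extension we replace $S$ by the places above it. Write
$F = E(\sqrt{\alpha})$, and choose a totally positive $\beta \in E$ close to
$\alpha$ at every place of $S$. Adjoining $\sqrt{\beta}$ to $E$ and $F$
gives~(3). Finally, in the cyclotomic $\Z_p$-extension of $E$ every finite
place is finitely decomposed, whereas the real places split completely. So a
sufficiently high layer satisfies~(4).
\end{proof}

From now on we use only these four properties and the ordinarity of $\rho$. We
fix an even complex conjugation $c \in G_E$.

\subsection{Forms on the unitary group}
Let $\G$ be the unitary group of the hermitian form
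$x_1 x_1^c + x_2 x_2^c + x_3 x_3^c$ over $F/E$. It is compact at infinity. If
$v$ splits in $F$, then $D_v \subset G_F$ singles out a place of $F$, and hence
an isomorphism $\G(E_v) \simeq \GL_3(E_v)$. By~\cite[Th\'eor\`eme~5.4]{Lab},
$\pi$ descends to an automorphic representation of $\G$, unramified outside
$S$. Fix a level $U = \prod U_v$ at which this descent has an ordinary vector.
We take $U_v$ hyperspecial for $v \notin S$, torsion free for $v \in S$ prime
to $p$, and, for $v|p$, equal to the group of integral matrices which are upper
triangular unipotent modulo a large power of $v$.

Let $q \notin S$ be a place which splits in $F$, and let $U' \subset U$ be
obtained by replacing $U_q$ by an open subgroup $U'_q$. The forms of level $U'$
are the functions
$$\varphi: \G(E) \backslash \G(\mathbf{A}_E^\infty) \rightarrow V_\lambda,
\qquad \varphi(yk) = k_p^{-1}\varphi(y) \quad (k \in U'),$$
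where $V_\lambda$ is the standard $\OL$-lattice in the algebraic representation
given by the weight $\lambda$ of $\pi$. They are acted on by the Hecke
operators at the split places outside $S \cup \{q\}$. Let $M(U')$ be the direct
summand obtained by taking the ordinary part and localizing at the maximal
ideal attached to $\rbar$, and let $\T(U') \subset \End_{\OL} M(U')$ be the
Hecke algebra. We need four standard facts; see
\cite[\S\S2.2--2.4, 2.7, 3.1]{Ger} and \cite[\S\S6, 8]{Th1}.

\begin{enumerate}
\item[(H1)] There is a decomposition
$M(U') \otimes \Qbar_p = \bigoplus_\Pi A_\Pi \otimes \Pi_q^{U'_q}$ over
automorphic representations $\Pi$ of $\G$, where the spaces $A_\Pi$ do not
depend on $U'_q$. The algebra $\T(U')$ acts on each summand by scalars. In
particular, it embeds in a product of copies of $\Qbar_p$.

\item[(H2)] There is a continuous lift $R: G_F \rightarrow \GL_3(\T(U'))$ of
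$\rbar|G_F$, unramified outside $S \cup \{q\}$, with $R^c \simeq R^\vee$, whose
traces generate $\T(U')$. Let $r_\Pi$ be its specialization at a non-zero
summand. On the Weil group at $q$, it has the same semisimplification as the
Langlands parameter of $\Pi_q$. The descent of $\pi$ contributes to $M(U)$, and
gives $r_\Pi \simeq r|G_F$.

\item[(H3)] For $v|p$ there is an open subgroup $J_v \subset I_v$, independent
of $q$ and $U'_q$, on which each $r_\Pi$ is conjugate to an upper triangular
representation with diagonal $(\chi_v, 1, \chi_v^{-1})$.

\item[(H4)] If $U_1$ is normal in $U_0$, both being of the form $U'$, and
$\Delta = U_0/U_1$ is an abelian $p$-group, then $M(U_1)$ is free over
$\OL[\Delta]$.
\end{enumerate}

The uniformity in (H3) holds because the diagonal characters of $r_\Pi|I_v$ are
given by $\lambda$ and by the diamond operators at $v$, which act through a
finite group depending only on $U_v$ (see also~\cite[Theorem~2.4]{Th2}).
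Property (H4) holds because $\Delta$ acts freely on the finite set
$\G(E) \backslash \G(\mathbf{A}_E^\infty)/U_1$ and $\OL[\Delta]$ is local.

By (H1) and (H3), for $v|p$ and all $\sigma_1,\sigma_2,\sigma_3 \in J_v$ we have
\begin{equation} \label{eq:ord}
\bigl(R(\sigma_1) - \chi_v(\sigma_1)\bigr)\bigl(R(\sigma_2) - 1\bigr)
\bigl(R(\sigma_3) - \chi_v^{-1}(\sigma_3)\bigr) = 0.
\end{equation}

\section{One Auxiliary Prime} \label{section:prime}

A \emph{Taylor--Wiles prime of level $N \geq 1$} is a place $q \notin S$ of
$E$, together with a choice of $D_q$, such that $q$ splits in $F$, the norm
$\Nm q$ is $1$ modulo $p^N$, and $r(\Frob_q) \bmod p^N$ is diagonal in the basis
$e,h,f$, with entries which are distinct in the residue field. Let $\Delta$ be
the quotient of order $p^N$ of the multiplicative group of the residue field at
$q$. Choose a generator $\delta$ of $\Delta$, and an element $\sigma \in I_q$
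which maps to $\delta$ under local class field theory. Throughout, $\eps^2 = 0$.

\begin{prop} \label{prop:deform}
There is a non-zero $a \in \OL$ with the following property. For every $N$ and
every Taylor--Wiles prime $q$ of level $N$, there is a cocycle
$\kappa: G_F \rightarrow \End(\Lambda/p^N)$, unramified outside $S \cup \{q\}$,
such that:
\begin{enumerate}
\item the representation $(1 + \eps\kappa) r$ satisfies~\eqref{eq:ord} for all
$v|p$;
\item $\pr\kappa|D_q = \eta h$, where $\eta: D_q \rightarrow \OL/p^N$ is a
homomorphism and $\eta(\sigma) = a$;
\item the class of $\pr\kappa$ extends to a class in $H^1(G_E,\Lambda/p^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r_1,\ldots,r_k$ be the representations $r_\Pi \not\simeq r|G_F$ which occur
in $M(U)$. They do not depend on $q$, and we may assume that their traces lie
in $\OL$. Choose $\gamma_i \in G_F$ such that
$$a := \prod_i \bigl(\Tr r(\gamma_i) - \Tr r_i(\gamma_i)\bigr) \neq 0.$$

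Now let $q$ be given. Let $U_0 \subset U$ be of Iwahori level at $q$, and let
$U_1$ be the kernel of the map $U_0 \rightarrow \Delta$ which sends a matrix
$(y_{ij})$ at $q$ to $y_{11}/y_{33}$. Put $M = M(U_1)$ and $\T = \T(U_1)$. Let
$x: \T \rightarrow \OL$ be the homomorphism given by $r$, let $\p = \ker x$,
and put
$$t = \prod_i \bigl(\Tr R(\gamma_i) - \Tr r_i(\gamma_i)\bigr) \in \T,
\qquad \text{so that } x(t) = a.$$
As $\rbar|G_F$ is absolutely irreducible, we may conjugate $R$ so that
$x \circ R = r|G_F$.

\medskip
\noindent\emph{The eigenforms at $q$.}
The representation $\rbar|D_q$ is a sum of three distinct unramified
characters. Since $\Nm q \equiv 1 \bmod p$, the ratio of any two has trivial
$H^0$ and $H^2$, and hence trivial $H^1$. Therefore
$R|D_q \simeq \psi_1 \oplus \psi_2 \oplus \psi_3$ for characters
$\psi_i: D_q \rightarrow \T^\times$, which we number according to the basis
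$e,h,f$. Put $u = \psi_1(\sigma)/\psi_3(\sigma)$. Then $x(u) = 1$.

By (H1), $M \otimes \Qbar_p$ is a direct sum of lines which are stable under
$\T$ and $\Delta$, each belonging to some $\Pi$. Suppose that $\Delta$ acts on
such a line by $\theta$, and put $\zeta = \theta(\delta)$. Vectors fixed by the
pro-unipotent radical of the Iwahori subgroup inject into the Jacquet
module~\cite[\S6]{MP}. So $\Pi_q$ is a constituent of a principal series whose
three characters restrict to $\theta,1,\theta^{-1}$ on the units. By (H2), the
$\psi_i(\sigma)$ act on the line by $\zeta,1,\zeta^{-1}$ in some order. Thus
\begin{equation} \label{eq:u}
u \text{ acts on the line by } \zeta^j \text{ for some } j \in \{\pm1,\pm2\}.
\end{equation}
If $\zeta = 1$, the three characters are unramified. They are residually
distinct, so no ratio of two of them is $|\cdot|_q$, and the principal series
is irreducible. Hence $\Pi_q$ is unramified and $\Pi$ contributes to $M(U)$. In
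this case the line is killed either by $\p$ or by $t$.

By (H4), $M_0 = M/(\delta-1)M$ is torsion free, and $M_0 \otimes \Qbar_p$ is the
sum of the lines with $\zeta = 1$. So $t\p$ and $u-1$ kill $M_0$. We claim that
in fact
\begin{equation} \label{eq:key}
t \p M \subset (\delta-1)M \qquad \text{and} \qquad (u-1)M = (\delta-1)M.
\end{equation}
Only the equality remains to be checked. Both $u-1$ and $\delta-1$ induce maps
$M/M^\Delta \rightarrow (\delta-1)M$, and the second is bijective. Their ratio
is an endomorphism of the free $\OL$-module $M/M^\Delta$. By~\eqref{eq:u}, its
eigenvalues have the form $(\zeta^j-1)/(\zeta-1)$, where $\zeta \neq 1$ is a
$p$-power root of unity and $p \nmid j$. These are units, so the ratio is
bijective, as required.

\medskip
\noindent\emph{A derivation of $\T$.}
Since $x$ occurs in $M_0 \otimes L$, there is a surjective $\OL$-linear map
$\ell: M \rightarrow M_0 \rightarrow \OL$ with $\ell(bm) = x(b)\ell(m)$ for all
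$b \in \T$ and $m \in M$. By freeness,
$M^\Delta = (1 + \delta + \cdots + \delta^{p^N-1})M$, so
$\ell(M^\Delta) \subset p^N\OL$. Hence there is a well defined map
$$\ell': (\delta-1)M \rightarrow \OL/p^N, \qquad
\ell'\bigl((\delta-1)m\bigr) = \ell(m),$$
and $\T$ acts on $\ell'$ through $x$. Choose $m_0 \in M$ with $\ell(m_0) = 1$.
By~\eqref{eq:key}, we may choose $m_1 \in M$ with $(u-1)m_1 = (\delta-1)m_0$,
and define
$$\partial: \T \rightarrow \OL/p^N, \qquad
\partial(b) = \ell'\bigl(t\,(b - x(b))\,m_1\bigr).$$
This map is $\OL$-linear and kills $\OL$. It also kills $\p^2$, because
$\partial(b'b) = x(b')\partial(b) = 0$ for $b,b' \in \p$. As
$\T = \OL \oplus \p$, it follows that
$x + \eps\partial: \T \rightarrow (\OL/p^N)[\eps]$ is a ring homomorphism.
Moreover,
$$\partial(u) = \ell'\bigl((\delta-1)\,t\,m_0\bigr) = x(t) = a.$$

\medskip
\noindent\emph{The cocycle.}
Write $\rt = (x + \eps\partial) \circ R = (1+\eps\kappa)r$. Then $\kappa$ is a
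cocycle, unramified outside $S \cup \{q\}$, and (1) is inherited from $R$. The
three $D_q$-eigenlines of $\rt$ lift the lines spanned by $e,h,f$. After
conjugating by a matrix $1 + \eps X$, we may therefore assume that
$\kappa|D_q = \diag(\eta_1,\eta_2,\eta_3)$ for homomorphisms $\eta_i$. We have
$\eta_1(\sigma) - \eta_3(\sigma) = \partial(u) = a$, and (2) follows
from~\eqref{eq:pr}.

Since $r(c) = 1$, the isomorphic representations $\rt^{\,c}$ and $\rt^{\,\vee}$
are given by
$$\gamma \mapsto \bigl(1 + \eps\kappa(c\gamma c)\bigr) r(\gamma)
\qquad \text{and} \qquad
\gamma \mapsto \bigl(1 - \eps\kappa(\gamma)^*\bigr) r(\gamma).$$
By Schur's lemma, an isomorphism between them is scalar modulo $\eps$. So the
cocycles $\kappa(c\gamma c)$ and $-\kappa(\gamma)^*$ are cohomologous.
By~\eqref{eq:pr}, the class of $\pr\kappa$ is fixed by $\Gal(F/E)$. As $p$ is
odd, this gives~(3).
\end{proof}

\section{Even Representations} \label{section:even}

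The pairing on $\Lambda$ gives local pairings
$$\langle\ ,\ \rangle_v: H^1(D_v,\Lambda) \times H^1(D_v,\Lambda(1))
\rightarrow \OL,$$
and similarly over $L$ and modulo $p^N$. For $v \in S$, put
$$\LL_v = \begin{cases}
H^1(D_v,W) & \text{if } v \nmid p, \\
\ker\bigl(H^1(D_v,W) \rightarrow H^1(I_v,W/\mathfrak{n}_v)\bigr)
& \text{if } v \mid p.
\end{cases}$$
The following lemma is checked in section~\ref{section:local}.

\begin{lemma} \label{lemma:local}
Let $v|p$, and let $\kappa: D_v \rightarrow \End(W)$ be a continuous cocycle
such that $(1+\eps\kappa)r$ satisfies~\eqref{eq:ord}. Then the class of
$\pr\kappa$ lies in $\LL_v$.
\end{lemma}

We now use the even places to produce a cohomology class. Let $G_{E,S}$ be the
Galois group of the maximal extension of $E$ unramified outside $S$ and
infinity.

\begin{lemma} \label{lemma:class}
There is a non-zero $z \in H^1(G_{E,S},W(1))$ such that
$\langle \LL_v, z \rangle_v = 0$ for all $v \in S$.
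\end{lemma}

\begin{proof}
Let $d = [E:\Q]$. By the global Euler characteristic formula,
$$\dim H^1(G_{E,S},W(1)) \geq \sum_{v|\infty} \dim W(1)^{c_v = -1}
= 3d_+ + (d - d_+) = d + 2d_+.$$
If $v \nmid p$, the local formula gives $\dim \LL_v = h^0 + h^2 \leq 6$. If
$v|p$, it gives $\dim H^1(D_v,\mathfrak{n}_v) \leq [E_v:\Q_p] + 2$. The
unramified classes in $H^1(D_v,W/\mathfrak{n}_v)$ form a space of dimension at
most $2$, so $\dim \LL_v \leq [E_v:\Q_p] + 4$. We are thus imposing at most
$d + 6|S|$ linear conditions on $z$, and $6|S| < 2d_+$.
\end{proof}

After scaling, we represent $z$ by a cocycle with values in $\Lambda(1)$.

\begin{lemma} \label{lemma:element}
After conjugating $\rho$, there is an element $g \in G_{F(\mu_{p^\infty})}$ such
that $r(g)$ is diagonal in the basis $e,h,f$, with residually distinct entries,
and $(h,z(g)) \neq 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:setup}(2), there is a $g_0 \in G_{F(\mu_{p^\infty})}$ such
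that $\rbar(g_0)$ has order $3$. Then $\rhobar(g_0)$ has distinct eigenvalues,
so we may assume that $\rho(g_0)$ is diagonal. The entries of $\rbar(g_0)$ are
the three cube roots of unity.

Let $H$ be the kernel of $r$ on $G_{F(\mu_{p^\infty})}$. The group $G_E/H$
embeds in $r(G_E) \times \Z_p^\times \times \Gal(F/E)$. As $r(c) = 1$, the
element $c$ is central in $G_E/H$ and acts on $W(1)$ by $-1$. Hence
$H^1(G_E/H,W(1)) = 0$, and $z|H$ is a non-zero $G_E$-equivariant homomorphism.
Since $W$ is irreducible, $z(H)$ spans $W(1)$. For $\gamma \in H$ we have
$r(\gamma g_0) = r(g_0)$ and $z(\gamma g_0) = z(\gamma) + z(g_0)$, so
$g = \gamma g_0$ works for a suitable $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For each $N$, apply the Chebotarev density theorem to the finite Galois
extension of $E$ cut out by $F(\mu_{p^N})$ and by the reductions of $r$ and $z$
modulo $p^N$. We obtain a place $q_N \notin S$ with a Frobenius element which
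agrees with $g$ on this extension. It is a Taylor--Wiles prime of level $N$, and
$z(\Frob_{q_N}) \equiv z(g) \bmod p^N$.

Let $\kappa_N$ be given by Proposition~\ref{prop:deform}, and let
$\xi_N \in H^1(G_E,\Lambda/p^N)$ extend $\pr\kappa_N$. At the finite places
outside $S \cup \{q_N\}$, both $\xi_N$ and $z$ are unramified, and so they pair
to zero. The real places contribute nothing, as $p$ is odd. The local invariants
of a global Brauer class sum to zero, so
\begin{equation} \label{eq:rec}
\langle \xi_N, z \rangle_{q_N} + \sum_{v \in S} \langle \xi_N, z \rangle_v = 0
\quad \text{in } \OL/p^N.
\end{equation}
By Proposition~\ref{prop:deform}(2), the first term is the pairing of $\eta$
with the unramified class $(h,z) \in H^1(D_{q_N},(\OL/p^N)(1))$. By local class
field theory, it is a unit times
$$\eta(\sigma) \cdot (h,z(\Frob_{q_N})) = a \cdot (h,z(g)) \bmod p^N.$$

For each $v \in S$ and each $n$, there are only finitely many continuous
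cocycles $D_v \rightarrow \End(\Lambda/p^n)$. We may therefore pass to a
subsequence along which $\kappa_N|D_v \bmod p^n$ is eventually constant, for
every $v \in S$ and every $n$. The limits are continuous cocycles
$\kappa_v: D_v \rightarrow \End(\Lambda)$. For $v|p$, the
identity~\eqref{eq:ord} passes to the limit. So the class of $\pr\kappa_v$ lies
in $\LL_v$, by Lemma~\ref{lemma:local} if $v|p$ and by definition otherwise.
Hence $\langle \pr\kappa_v, z \rangle_v = 0$ for all $v \in S$.

Given $n$, the sum over $S$ in~\eqref{eq:rec} therefore vanishes modulo $p^n$
for large $N$ in the subsequence. Thus $a \cdot (h,z(g))$ is divisible by $p^n$
for every $n$. But both factors are non-zero. This contradiction shows that
there is no even place.
\end{proof}

\section{Complements} \label{section:complements}

Theorem~\ref{theorem:quoted}(1) is proved by applying Moret-Bailly's theorem to
the Dwork family. We used it only in the first paragraph of the proof of
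Lemma~\ref{lemma:setup}. For totally even $\rho$, the following proposition
replaces that paragraph. In particular, for $E = \Q$,
Theorem~\ref{theorem:quoted}(1) is not needed at all. The point is that $\rbar$
cuts out a totally real field, so that we are free to shrink its image until it
becomes induced from a character.

\begin{prop}
Let $\rho$ satisfy the hypotheses of Theorem~\ref{theorem:main}, and suppose
that every real place is even. Then there is an imaginary CM field
$F \supset E$ such that $\rbar(G_{F(\zeta_p)}) = A_4$ and $r|G_F$ is ordinarily
automorphic.
\end{prop}

\begin{proof}
After a solvable totally real extension~\cite[Lemma~4.1.2]{CHT}, we may assume
that $\rbar|D_v$ is trivial for all $v|p$. The image of $\rbar$ still contains
$\PSL_2(\F_p) \supset A_4$. Let $E'$ be the fixed field of $\rbar^{-1}(A_4)$. It
is totally real, since $\ker\rbar$ contains every complex conjugation. Put
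$F = E'K$, where $K \not\subset E'(\zeta_p)$ is an imaginary quadratic field in
which $p$ splits. Then $\zeta_p \notin F$. As $\rbar(G_{EK(\zeta_p)})$ contains
$\PSL_2(\F_p)$, we have $\rbar(G_{F(\zeta_p)}) = A_4$.

The representation $\rbar|G_{E'}$ is induced from a character
$\nu: G_{E_1} \rightarrow \{\pm1\}$, where $E_1/E'$ is a totally real cyclic
cubic extension. Put $F_1 = E_1K$. The places above $p$ split completely in
$F_1/F$. Label the three places of $F_1$ above each $p$-adic place of $F$ by
$1,0,-1$, in such a way that complex conjugation negates the labels. Since
$F_1$ is CM, there is an algebraic Hecke character of $F_1$ whose $p$-adic
character $\mu_0$ has these labels as its Hodge--Tate weights. For sufficiently
divisible $n > 0$, the character $\mu = (\mu_0/\mu_0^c)^n$ is residually trivial
and crystalline above $p$.

Now $s = \Ind_{G_{F_1}}^{G_F}(\nu\mu)$ lifts $\rbar|G_F$ and satisfies
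$s^c \simeq s^\vee$. At each place above $p$, it is a sum of crystalline
characters of weights $2n,0,-2n$. By cyclic automorphic
induction~\cite[Chapter~3]{AC}, $s = r_{\pi_0}$ for a RACSDC representation
$\pi_0$. Since $\pi_0$ is unramified above $p$ and $s$ is ordinary, $\pi_0$ is
$\iota$-ordinary~\cite[\S2.1]{BLGGT}. We conclude by
Theorem~\ref{theorem:quoted}(2).
\end{proof}

\Remark If $\rbar$ has both even and odd places, then its image over any totally
real extension contains a conjugacy class of involutions of $\rbar(G_E)$, and
cannot be shrunk in this way. For such $\rho$ we do not know how to avoid
Theorem~\ref{theorem:quoted}(1).

\section{The Local Condition at $p$} \label{section:local}

\begin{proof}[Proof of Lemma~\ref{lemma:local}]
Let $J_v$ act on $V = W \otimes_L L[\eps]$ through $(1+\eps\kappa)r$, and put
$$V_2 = \sum_{\tau \in J_v} \bigl(\tau - \chi_v^{-1}(\tau)\bigr)V, \qquad
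V_1 = \sum_{\tau \in J_v} (\tau - 1)V_2.$$
Then $V_1 \subset V_2 \subset V$ are $J_v$-stable $L[\eps]$-submodules. The
group $J_v$ acts on $V/V_2$ by $\chi_v^{-1}$, on $V_2/V_1$ trivially, and,
by~\eqref{eq:ord}, on $V_1$ by $\chi_v$.

Since $\chi_v$ has non-zero weights, there is a $\tau \in J_v$ for which
$\chi_v(\tau)$, $1$ and $\chi_v^{-1}(\tau)$ are distinct. Then $V$ is the direct
sum of the three corresponding eigenspaces of $\tau$. Each is free of rank one
over $L[\eps]$, being a direct summand of $V$ which reduces to an eigenline in
$W$. The first is $V_1$, and the sum of the first two is $V_2$. Hence
$V_1 \subset V_2$ is a flag of direct summands lifting
$\mathfrak{n}_v \subset \mathfrak{b}_v$.

Conjugating by some $1 + \eps X$, which changes $\kappa$ by a coboundary, we may
assume that this flag is
$\mathfrak{n}_v[\eps] \subset \mathfrak{b}_v[\eps]$. The characters of $J_v$ on
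the graded pieces are those of $r$, so $\kappa|J_v$ is strictly upper triangular
for the flag. For $Y \in \mathfrak{b}_v$, the endomorphism $\ad Y$ preserves the
flag, and so $\Tr(\kappa(\tau') \circ \ad Y) = 0$ for all $\tau' \in J_v$. Thus
$\pr\kappa|J_v$ takes values in $\mathfrak{b}_v^\perp = \mathfrak{n}_v$.
Finally, the restriction map
$H^1(I_v,W/\mathfrak{n}_v) \rightarrow H^1(J_v,W/\mathfrak{n}_v)$ is injective,
because $J_v$ has finite index and $L$ has characteristic zero.
\end{proof}

\end{document}
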